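\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\def\bx{\mathbf{x}}\def\by{\mathbf{y}}\def\bs{\mathbf{s}}\def\bt{\mathbf{t}}
\def\bd{\mathbf{d}}\def\bff{\mathbf{f}}\def\one{\mathbf{1}}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}
\def\la{\langle}\def\ra{\rangle}\def\a{\alpha}\def\lam{\lambda}\def\om{\omega}
\def\sg{\sigma}\def\ve{\varepsilon}\def\qq{\mathsf{q}}
\def\re{\mathrm{re}}\def\im{\mathrm{im}}\def\CG{\mathrm{CG}}
\def\Zc{\mathcal{Z}}\def\wZc{\widetilde{\mathcal{Z}}}
\def\Ic{\mathcal{I}}\def\Hc{\mathcal{H}}\def\Kc{\mathcal{K}}\def\Dc{\mathcal{D}}\def\Ec{\mathcal{E}}
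\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{The exact range of the decomposition into Chinta-Gunnells averages\\ for Kac-Moody root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Popa and Walsh showed that a function invariant under the twisted Chinta-Gunnells action of a symmetrizable Kac-Moody Weyl group expands in shifted averages on a polydisk. We remove their hypotheses on the radius and on the Taylor expansion, and prove convergence on an explicit Weyl-invariant domain. In indefinite type the result is best possible: for every root system, degree and twist, we determine exactly the domains on which the decomposition holds. We then show that, after an explicit shift of the twist, a decomposition holds on the whole domain of the function, including the full interior of the complexified Tits cone. This gives necessary and sufficient conditions for analytic and for meromorphic continuation.

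For twisted multiple Dirichlet series over $\F_q(t)$ we bound the coefficients of the decomposition uniformly in the twist. When the series is an Euler product, as happens for infinitely many indefinite root systems, we continue it meromorphically to the interior of the complexified Tits cone, and deduce that our exponent cannot be improved in general.
\end{abstract}

\section{Introduction}

Weyl group multiple Dirichlet series (WMDS) are Dirichlet series in $r$ variables whose functional equations are governed by the Weyl group $W$ of a root system $\Phi$ of rank $r$. They were introduced for finite $\Phi$ in \cite{BBCFH}, constructed uniformly by Chinta and Gunnells \cite{CG}, and extended to symmetrizable Kac-Moody root systems by Lee and Zhang \cite{LZ}. Infinite root systems are forced by the moment problem. The $k$-th moment of quadratic $L$-functions leads to a root system that is affine for $k=4$ and indefinite for $k\ge5$, and its asymptotics depend on how far the series continues inside the Tits cone \cite{DGH,BD,DT}.

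Over $\F_q(t)$, a twisted WMDS of degree $n$ is a power series in $x_i=q^{-s_i}$. It is invariant under the Chinta-Gunnells action $|_\om^\CG$, which depends on a dominant weight $\om$ and on integers $m_i\mid n$. The basic invariant functions are the shifts $\bx^{\om-\xi}Z_\xi$ of the Chinta-Gunnells averages, with $\xi$ dominant, and one seeks a decomposition
\begin{equation}\label{eq:intro}
Z(\bx)=\sum_\xi c_{\om-\xi}\,\bx^{\om-\xi}Z_\xi(\bx)
\end{equation}
of an arbitrary invariant function. For finite $\Phi$ this is due to Friedlander \cite{F1,F2}, following Chinta, Friedberg and Gunnells \cite{CFG}. Untwisted affine cases were treated in \cite{BD,Wh,DPP}. The general result is that of Popa and Walsh \cite[Theorem 4.12]{PW}. Let $X(R)$ be the convex hull of the $W$-translates of $\{\bs\in\R^r\mid s_i>R\}$, and let $\Omega(R)$ be the corresponding domain in the variables $\bx$. Thus $X(0)$ is the interior $X^\circ$ of the Tits cone. Let $D_\re$ be the standard denominator, recalled in Section~\ref{sec:prelim}. Popa and Walsh assume that $D_\re Z$ is holomorphic on $\Omega(R)$ for some $R\ge\log_q r$, and that $Z$ has a Taylor expansion. They prove that \eqref{eq:intro} then converges in the polydisk $|x_i|<q^{-R'}$, where $R'=\max\{R,m_1^{-1},\dots,m_r^{-1}\}$.

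To use \eqref{eq:intro} for analytic continuation, one must know whether it converges wherever $Z$ is defined. Our main result answers this question completely in indefinite type. Call a simple root \emph{polar} if its reflection can introduce a pole (Definition~\ref{def:polar}), and put
\[
R_\om=\max\bigl(\{0\}\cup\{m_i^{-1}\mid \a_i\text{ polar}\}\bigr)\le\tfrac12 .
\]
For example, $R_\om=1/n$ for an irreducible simply-laced root system of rank at least two, with the usual normalization. We prove the following in Corollary~\ref{cor:R}.
\begin{itemize}
\item For every $\Phi$ and every $R\ge0$, if $D_\re Z$ is holomorphic on $\Omega(R)$, then \eqref{eq:intro} converges normally on all of $\Omega(\max\{R,R_\om\})$. No Taylor expansion is needed.
\item For every indefinite $\Phi$, every $n$ and every $\om$, the expansion converges normally on $\Omega(R)$ for all such $Z$ \emph{if and only if} $R\ge R_\om$.
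\end{itemize}
More generally, Theorems~\ref{thm:main} and~\ref{thm:sharp} treat every $W$-invariant convex open set $U\subset X^\circ$ that contains some $X(R)$. In indefinite type, the decomposition holds over $U$ exactly when $U$ is the convex hull of the $W$-translates of its dominant points having $m_is_i>1$ for all polar $\a_i$.

In particular, \eqref{eq:intro} fails on the full Tits cone of an indefinite root system as soon as there is a polar root. The failure can be repaired. In Theorem~\ref{thm:shift} we show that, with $\om'=\om+2\sum_i m_i\om_i$, there is a unique expansion
\[
Z(\bx)=\frac1{D_\re(\bx;q)\,D_\re(\bx;q^{-1})}\sum_\xi b_{\om'-\xi}\,\bx^{\om'-\xi}Z_\xi(\bx),
\]
which converges over the whole of $U$, for every $\Phi$ and every $U$. Conversely, the growth of the $b_\lam$ determines how far $Z$ continues, by a Cauchy-Hadamard formula. Theorem~\ref{thm:mero} extends this to continuations with arbitrary additional poles.

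At the global level, \cite[Corollary 5.5]{PW} decomposes the twisted WMDS for $\operatorname{Re}s_i>\max\{1,\log_q r\}$, and the same paper asks for growth estimates for the coefficients. Suppose that all $m_i\ge2$. Theorem~\ref{thm:global} gives the decomposition on $\Omega(\max\{\frac12,\frac1n\log_q r\})$. After a normalization by imaginary roots it holds on $\Omega(\frac12)$, with $c_\lam\ll_\epsilon q^{(1/2+\epsilon)\hgt\lam}$ uniformly in the twist. In the last section we consider the root systems for which the WMDS is an Euler product. For $n=2$ these include all symmetric generalized Cartan matrices with even entries. We prove that the WMDS, with any twist, is meromorphic on the interior of the complexified Tits cone, and that the exponent $\frac12$ is attained. For $\widetilde A_1$ with coprime square-free twists, the continuation was obtained in \cite[\S6]{PW}.

We do not prove this continuation for series that are not Euler products, such as those of the moment problem. In affine type we show that the decomposition holds on the whole domain with meromorphic coefficients (Proposition~\ref{prop:affine}), but we do not locate their poles.

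The recursion for the coefficients, the linear independence of the averages and the estimate for a single term of an average come from \cite{PW}, and are credited where they are used. Invariant functions on the Tits cone for the ordinary action of $W$ were studied by Looijenga \cite{Lo}. Our continuation of Euler products uses the method of Estermann \cite{Es}.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{PW}, and refer to \cite{Kac} for root systems. Let $\Phi=\Phi_\re\cup\Phi_\im$ be a symmetrizable Kac-Moody root system with simple roots $\a_1,\dots,\a_r$, simple reflections $\sg_i$ and root lattice $Q$, and let $Q^+=\sum\Z_{\ge0}\a_i$. The invariant form $\la\cdot,\cdot\ra$ is integral and even on $Q$. For real $\a$ put $\qq(\a)=\frac12\la\a,\a\ra$ and $\a^\vee=\a/\qq(\a)$. Let $P^+$ be the set of dominant integral weights, fix fundamental weights $\om_i$, and put $\rho=\sum\om_i$. With $\Phi(w)=\{\a\in\Phi^+\mid w\a\in\Phi^-\}$ we have
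\begin{equation}\label{eq:dom}
\rho-w^{-1}\rho=\sum_{\a\in\Phi(w)}\a,\qquad \xi-w\xi\in Q^+\quad(\xi\in P^+).
\end{equation}
An element $\beta\in Q\otimes\R$ is \emph{antidominant} if $\la\beta,\a_i^\vee\ra\le0$ for all $i$. In that case $w\beta-\beta$ has nonnegative coordinates for all $w\in W$.

Fix $n\ge2$. Put $m_\a=n/\gcd(n,\qq(\a))$ for real $\a$, $m_\a=n$ for imaginary $\a$, and $m_i=m_{\a_i}$. The lattice $Q'=\bigoplus\Z m_i\a_i$ is $W$-stable, contains every $m_\a\a$, and satisfies $\la Q',\a_i^\vee\ra\subset m_i\Z$ \cite[\S3.1]{PW}. The group $W$ acts on $\bx\in(\C^\times)^r$ by $(w\bx)^\lam=\bx^{w^{-1}\lam}$. It normalizes the finite group $E=\prod\mu_{m_i}$, which acts by multiplication. We call a function of $\bx$ \emph{symmetric} if it is unchanged by these actions of $W$ and $E$.

Fix $q>1$ and complex numbers $g_t$, $t\in\Z/n\Z$, with $g_0=-1$ and $g_tg_{-t}=q$ for $t\ne0$. Write $g_{i,j}=g_{j\qq(\a_i)}$ and
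\[
J_{i,j}(y)=\frac{(q-1)y^{m_i-j}+g_{i,j}(1-y^{m_i})}{1-qy^{m_i}}\qquad(0\le j<m_i).
\]
Note that $J_{i,0}=-1$. Fix $\om\in P^+$, put $l_i=\la\om,\a_i^\vee\ra$ and $\theta=\om+\rho$, and for $\lam\in Q$ set
\[
\delta_i(\lam)=\la\theta-\lam,\a_i^\vee\ra,\qquad w\bullet\lam=\theta-w(\theta-\lam).
\]
The twisted action is the right action of $W$ given by \cite{CG,LZ}
\begin{equation}\label{eq:action}
f|_\om\sg_i(\bx)=x_i^{l_i+1}\sum_{j=0}^{m_i-1}J_{i,j}(x_i)\,f_i^{(j)}(\sg_i\bx),\qquad
f_i^{(j)}(\bx)=\frac1{m_i}\sum_{\eta\in\mu_{m_i}}\eta^{j-l_i-1}f(\ve_{i,\eta}\bx),
\end{equation}
where $\ve_{i,\eta}\in E$ is defined by $\ve_{i,\eta}^\lam=\eta^{\la\lam,\a_i^\vee\ra}$. On monomials,
\begin{equation}\label{eq:mon}
\bx^\lam|_\om\sg_i=\bx^{\sg_i\bullet\lam}J_{i,j}(x_i),\qquad j\equiv\delta_i(\lam)\pmod{m_i}.
\end{equation}
The Chinta-Gunnells action is defined by $f|_\om\sg_i=-x_i^{m_i}f|_\om^\CG\sg_i$. If $\phi$ is $E$-invariant, then
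\begin{equation}\label{eq:pull}
(\phi f)|_\om\sg_i=\phi(\sg_i\bx)\cdot f|_\om\sg_i .
\end{equation}
Let
\[
D(\bx;q)=\prod_{\a\in\Phi^+}(1-q\bx^{m_\a\a})^{\mult\a},\qquad \Delta(\bx)=D(\bx;1),
\]
and factor $D=D_\re D_\im$ and $\Delta=\Delta_\re\Delta_\im$ according to the type of the root. The \emph{Chinta-Gunnells average} is $Z_\om=Z_\om^*/\Delta$, where $Z_\om^*=\sum_{w\in W}1|_\om w$.

\begin{definition}\label{def:polar}
A real root $\a$ is \emph{polar} if $\la\theta+Q,\a^\vee\ra\not\subset m_\a\Z$. We put $\kappa_i=1/m_i$ if $\a_i$ is polar and $\kappa_i=0$ otherwise, so that $R_\om=\max_i\kappa_i$.
\end{definition}

Since $\theta+Q$ is $W$-stable, so is the set of polar roots. The root $\a_i$ fails to be polar exactly when $m_i$ divides $l_i+1$ and every $\la\a_k,\a_i^\vee\ra$. Then only $j=0$ occurs in \eqref{eq:mon}.

\subsection{Convergence domains}

We identify $\operatorname{Hom}(Q,\R)$ with $\R^r$ by $s_i=\a_i(\bs)$, and put $\one=(1,\dots,1)$. Let $C=\R_{\ge0}^r$, let $X=WC$ be the Tits cone, and for $\bs\in X$ let $\bs^+$ be the point of $C$ in the orbit of $\bs$. For $R\ge0$ let $C(R)=R\one+C^\circ$, so that $X(R)$ is the convex hull of $W\,C(R)$. For $U\subset\R^r$ put
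\[
\Omega_U=\{\bx\in(\C^\times)^r\mid(-\log_q|x_i|)_i\in U\},\qquad\Omega(R)=\Omega_{X(R)}.
\]
For a Laurent series $f=\sum a_\lam\bx^\lam$ let $\|f\|_\bs=\sum|a_\lam|q^{-\lam(\bs)}$. This norm is submultiplicative, and it is a convex function of $\bs$. For $U$ open and convex, the holomorphic functions on $\Omega_U$ are the Laurent series with $\|f\|_\bs<\infty$ for all $\bs\in U$. A series $\sum f_k$ of such functions converges normally on $\Omega_U$ if and only if $\sum\|f_k\|_\bs<\infty$ for all $\bs\in U$. We use the following facts from \cite[Lemmas 2.6 and 3.4]{PW}:
\begin{equation}\label{eq:facts}
\sum_{\a\in\Phi_\re^+}q^{-\a(\bs)}<\infty,\qquad\sum_{w\in W}M^{\ell(w)}q^{-(\rho-w\rho)(\bs)}<\infty\qquad(\bs\in X^\circ,\ M>0).
\end{equation}
In particular $D_\re$ and $\Delta_\re$ are holomorphic on $\Omega(0)$. Their divisors are reduced, because distinct positive real roots are not proportional.

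\begin{definition}
A set $U\subset X^\circ$ is \emph{admissible} if it is open, convex, $W$-invariant, and contains $C(T)$ for some $T$. A \emph{base} of $U$ is an open set $V\subset C^\circ$, containing some $C(T)$, such that $U$ is the convex hull of $WV$. We put
\[
U^+=\{\bs\in U\mid s_i>\kappa_i\text{ for all }i\},
\]
and denote by $U^\flat\subset U$ the admissible set with base $U^+$.
\end{definition}

The set $U\cap C^\circ$ is a base of $U$, since its translates are dense in $U$. The intersection of two admissible sets is admissible.

\begin{lemma}\label{lem:adm}
Let $U'\subset U$ be admissible.

$\mathrm{(a)}$ We have $U+C\subset U$ and $\overline U+C^\circ\subset U$.

$\mathrm{(b)}$ Let $\a\in\Phi_\re^+$, $k\ge1$ and $c\in\C^\times$. Every irreducible component of $\{\bx\in\Omega_U\mid\bx^{k\a}=c\}$ meets $\Omega_{U'}$.
\end{lemma}
\begin{proof}
(a) Choose $\mathbf a$ with $\mathbf a+C\subset U$. For $\bs\in U$, $\bt\in C$ and small $\epsilon>0$, the point $\bs+\bt$ is a convex combination of $(\bs-\epsilon\mathbf a)/(1-\epsilon)\in U$ and $\mathbf a+\bt/\epsilon\in U$. The second inclusion follows from the first.

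(b) Under $\bx=q^{-\bs}$, each component is the image of the intersection of a complex hyperplane $\a(\bs)=\text{const}$ with the convex tube $U+\sqrt{-1}\,\R^r$. The set $\a(U')$ is an interval, unbounded above, and stable under negation by the reflection in $\a$. Hence $\a(U')=\R$, and the hyperplane meets the tube over $U'$.
\end{proof}

The product defining $\Delta_\im$ converges only on part of $\Omega(0)$ in general. The next lemma, a consequence of the denominator formula (compare \cite{Lo}), allows us to dispense with the condition $R\ge\log_qr$.

\begin{lemma}\label{lem:Dim}
The power series $\Delta_\im$ converges on $\Omega(0)$ to a symmetric holomorphic function.
\end{lemma}
\begin{proof}
By \cite[\S10.4]{Kac} we have the identity of power series
\[
\prod_{\a\in\Phi^+_\im}(1-\bx^\a)^{\mult\a}=\frac{\sum_w(-1)^{\ell(w)}\bx^{\rho-w\rho}}{\prod_{\a\in\Phi_\re^+}(1-\bx^\a)}.
\]
The numerator and denominator are holomorphic on $\Omega(0)$ by \eqref{eq:facts}. If $\a$ is real with reflection $\sg_\a$, the terms $w$ and $\sg_\a w$ of the numerator cancel on $\bx^\a=1$. So the quotient is holomorphic. It is $W$-invariant, since $\sg_i$ multiplies both numerator and denominator by $-x_i^{-1}$. Now replace each $x_i$ by $x_i^n$.
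\end{proof}

Since $\Delta(\bx)=-x_i^{m_i}\Delta(\sg_i\bx)$, formula \eqref{eq:pull} shows that $Z$ is invariant under $|_\om^\CG$ if and only if $\Delta Z$ is invariant under $|_\om$.

\section{Analytic properties of the shifted averages}

Put
\[
\Lambda_\om=\{\lam\in Q\mid\om-\lam\in P^+\}=\{\lam\in Q\mid\delta_i(\lam)\ge1\text{ for all }i\},\qquad S_\nu=\sum_{w\in W}\bx^\nu|_\om w .
\]
For $\lam\in\Lambda_\om$, formula \eqref{eq:mon} gives $S_\lam=\bx^\lam Z^*_{\om-\lam}$. We will also need $S_\nu$ for $\nu=\sg_i\bullet\lam$. The following is a slight extension of \cite[Lemma 3.3]{PW}. It is purely algebraic, so it holds for any value of the parameter $q$.

\begin{lemma}\label{lem:term}
Let $M=|q-1|+2\max_t|g_t|$. For $\nu\in Q$ and $w\in W$ we have
\[
\bx^\nu|_\om w=\bx^{w^{-1}\bullet\nu}\,P(\bx)\prod_{\a\in\Phi(w),\ \a\ \mathrm{polar}}(1-q\bx^{m_\a\a})^{-1},
\]
where $P$ is a linear combination of monomials $\prod_{\a\in\Phi(w)}\bx^{n_\a\a}$ with $0\le n_\a\le m_\a$, and the absolute values of its coefficients have sum at most $M^{\ell(w)}$.
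\end{lemma}
\begin{proof}
We use induction on the length. If $\ell(w\sg_i)>\ell(w)$, then $\Phi(w\sg_i)=\{\a_i\}\cup\sg_i\Phi(w)$. By \eqref{eq:pull}, applying $|_\om\sg_i$ replaces each $\a$ in the denominator by $\sg_i\a$. By \eqref{eq:mon}, it sends $\bx^{w^{-1}\bullet\nu+\mu}$ to $\bx^{(w\sg_i)^{-1}\bullet\nu+\sg_i\mu}J_{i,j}(x_i)$ for some $j$. If $\a_i$ is not polar, the last factor is $-1$. Otherwise it is $(1-qx_i^{m_i})^{-1}$ times a polynomial of degree at most $m_i$ whose coefficients have absolute sum at most $M$.
\end{proof}

\begin{proposition}\label{prop:bound}
For each $\bs\in X^\circ$ there is a constant $K(\bs)$ such that, for all $\lam\in\Lambda_\om$ and all $\nu\in\{\lam,\sg_1\bullet\lam,\dots,\sg_r\bullet\lam\}$,
\[
\sum_{w\in W}\bigl\|D_\re\cdot(\bx^\nu|_\om w)\bigr\|_\bs\le K(\bs)\,q^{-\lam(\bs^+)} .
\]
In particular $D_\re S_\nu$ is holomorphic on $\Omega(0)$, and $S_\nu$ is invariant under $|_\om$.
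\end{proposition}
\begin{proof}
Let $B=\prod_{\a\in\Phi_\re^+}(1+q^{1-m_\a\a(\bs)})$, which is finite by \eqref{eq:facts}. It bounds the norm of every subproduct of $D_\re$, and of every monomial of $P$ in Lemma~\ref{lem:term}. Write $w^{-1}\bullet\nu=v\bullet\lam$, where $v=w^{-1}$ or $v=w^{-1}\sg_i$. The term indexed by $w$ is then at most $B^2M^{\ell(v)+1}q^{-(v\bullet\lam)(\bs)}$.

With $\xi=\om-\lam$ we have $v\bullet\lam=(\rho-v\rho)+(\om-v\xi)$. Choose $u\in W$ with $u\bs=\bs^+$. By \eqref{eq:dom},
\[
(\om-v\xi)(\bs)=(u\om-\om)(\bs^+)+\lam(\bs^+)+(\xi-uv\xi)(\bs^+)\ge(u\om-\om)(\bs^+)+\lam(\bs^+).
\]
The remaining sum over $v$ converges by \eqref{eq:facts}.
\end{proof}

If $F$ is holomorphic on $\Omega_{C(T)}$ for large $T$, we write $F=\sum_{\lam\in Q}c_\lam(F)\bx^\lam$ for its Laurent expansion there. We say that $F$ \emph{has a Taylor expansion} if this series is supported in $Q^+$. We quote two properties of the averages.

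\begin{lemma}[{\cite[Lemma 4.10 and Proposition 3.6]{PW}}]\label{lem:PW}
Let $\lam,\lam'\in\Lambda_\om$.

$\mathrm{(a)}$ The series $S_\lam$ is supported in $\lam+Q^+$, with $c_\lam(S_\lam)=1$, and $c_{\lam'}(S_\lam)=0$ if $\lam'\ne\lam$.

$\mathrm{(b)}$ The function $D_\re S_\lam/\Delta_\re$ is holomorphic on $\Omega(0)$.
\end{lemma}

Although $S_{\sg_i\bullet\lam}$ obeys the same bound as $S_\lam$, it has large coefficients. This is the source of divergence in Theorem~\ref{thm:sharp}.

\begin{lemma}\label{lem:test}
Let $\lam\in\Lambda_\om$ with $\delta_i(\lam)\equiv j\pmod{m_i}$ and $0<j<m_i$. Then $\Delta_\im S_{\sg_i\bullet\lam}$ is supported in $\lam+Q^+$. If $k\ge0$ and $j+km_i<\delta_i(\lam)$, its coefficient at $\lam+(j+km_i)\a_i$ is $(q-1)q^k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:term} and \eqref{eq:dom}, the term of $S_{\sg_i\bullet\lam}$ indexed by $w$ is supported in $\lam+(\rho-v\rho)+Q^+$, where $v=w^{-1}\sg_i$. Unless $w\in\{1,\sg_i\}$, the element $\rho-v\rho$ involves a simple root other than $\a_i$. The same is true of every nonconstant term of $\Delta_\im$. So on $\lam+\Z\a_i$ the series agrees with
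\[
\bx^{\sg_i\bullet\lam}+\bx^{\sg_i\bullet\lam}|_\om\sg_i=\bx^\lam\Bigl(x_i^{\delta_i(\lam)}+\frac{(q-1)x_i^j+g_{i,-j}(1-x_i^{m_i})}{1-qx_i^{m_i}}\Bigr).\qedhere
\]
\end{proof}

\section{Decomposition of invariant functions}

For admissible $U$, let $\Ic_\om(U)$ be the space of meromorphic functions $F$ on $\Omega_U$ that are invariant under $|_\om$ and for which $D_\re F$ is holomorphic. Let
\[
\Hc_\om(U)=\{Z\mid\Delta Z\in\Ic_\om(U)\}.
\]
This space contains the shifted averages $\bx^\lam Z_{\om-\lam}=S_\lam/\Delta$. By Lemma~\ref{lem:Dim} it also contains every $|_\om^\CG$-invariant $Z$ with $D_\re Z$ holomorphic on $\Omega_U$.

A series in $\Ic_\om(U)$, respectively $\Hc_\om(U)$, is said to \emph{converge normally} if it does so after multiplication by $D_\re$, respectively $D_\re\Delta$. By \eqref{eq:action} its sum is again invariant. Since $D_\re$ has no zeros on $\Omega_{C(1)}$, the functionals $c_\lam$ are defined on $\Ic_\om(U)$ and commute with normally convergent sums.

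\subsection{Recursion relations}

The relations in the next proof are those of \cite[Proposition 4.7]{PW}. For Laurent series the recursion need not terminate, and we replace induction by a contraction argument.

\begin{lemma}\label{lem:unique}
If $F\in\Ic_\om(U)$ and $c_\lam(F)=0$ for all $\lam\in\Lambda_\om$, then $F=0$.
\end{lemma}
\begin{proof}
Fix $i$, and write $y=x_i$, $m=m_i$, $F^{(j)}=F_i^{(j)}$ and $c_\lam=c_\lam(F)$. For $0<j<m$, the $j$-signed part of the equation $F=F|_\om\sg_i$ reads
\[
(1-qy^m)F^{(j)}(\bx)=y^{l_i+1}\bigl[(q-1)y^{m-j}F^{(j)}(\sg_i\bx)+g_{i,-j}(1-y^m)F^{(-j)}(\sg_i\bx)\bigr].
\]
Put $j'=m-j$ and $H_j=F^{(j)}-g_{i,-j}y^{j'}F^{(-j)}$. Combining the equations for $j$ and $m-j$, and using $g_{i,j}g_{i,-j}=q$, we get
\begin{equation}\label{eq:H}
H_j(\bx)=-y^{l_i+1+j'}H_j(\sg_i\bx).
\end{equation}
Since $J_{i,0}=-1$, this also holds for $j=0$, with $j'=0$ and $H_0=F^{(0)}$.

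Choose $T\ge1$ with $C(T)\subset U$, and let $U_i$ be the convex hull of $C(T)\cup\sg_iC(T)$. All positive real roots other than $\a_i$ exceed $1$ on $U_i$. Thus on $\Omega_{U_i}$ the left side of \eqref{eq:H} can have poles only along $y^m=1/q$, and the right side only along $y^m=q$. Both sides are therefore holomorphic, and we may compare Laurent coefficients. With $e=\delta_i(\lam)\equiv j\pmod m$, we find
\begin{equation}\label{eq:rec}
c_\lam+c_{\lam+(e+j')\a_i}=\begin{cases}0&\text{if }j=0,\\ g_{i,-j}\,(c_{\lam-j'\a_i}+c_{\lam+e\a_i})&\text{if }j\ne0.\end{cases}
\end{equation}
If $\lam\notin\Lambda_\om$, choose $i$ with $e\le0$. Then $e+j'\le0$, since it is a multiple of $m$ less than $m$. Whether $e+j'$ is zero or negative, \eqref{eq:rec} gives $|c_\lam|\le M'|c_{\lam-k\a_i}|$ for some $k\ge1$, where $M'=1+2\max_t|g_t|$.

Take $T'>T$ with $q^{T'}\ge2M'$. The number $b=\sup_\lam|c_\lam|q^{-T'\hgt\lam}$ is finite. The preceding inequality and the hypothesis give $b\le b/2$, so $b=0$.
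\end{proof}

\begin{proposition}\label{prop:synth}
Let $U_0,U$ be admissible, let $V$ be a base of $U$, and let $F\in\Ic_\om(U_0)$. Suppose that $\sum_{\lam\in\Lambda_\om}|c_\lam(F)|q^{-\lam(\bs)}<\infty$ for all $\bs\in V$. Then $\sum_{\lam\in\Lambda_\om}c_\lam(F)S_\lam$ converges normally on $\Omega_U$, and its sum agrees with $F$ on $\Omega_{U\cap U_0}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:bound}, the sum $\sum|c_\lam(F)|\,\|D_\re S_\lam\|_\bs$ is finite for $\bs\in WV$. By convexity it is finite on $U$. By Lemma~\ref{lem:PW}(a), the sum of the series has the same coefficients as $F$ on $\Lambda_\om$. Now apply Lemma~\ref{lem:unique} on $U\cap U_0$.
\end{proof}

\begin{corollary}\label{cor:poles}
If $F\in\Ic_\om(U)$, then $D_\re F/\Delta_\re$ is holomorphic on $\Omega_U$, and $F$ is holomorphic on $\Omega_{U^+}$.
\end{corollary}
\begin{proof}
Each $D_\re S_\lam$ with $\lam\in\Lambda_\om$ vanishes on the hypersurfaces $\bx^{m_\a\a}=1$, $\a\in\Phi_\re^+$, by Lemma~\ref{lem:PW}(b). By Lemma~\ref{lem:term} it also vanishes on $q\bx^{m_\a\a}=1$ when $\a$ is not polar. Proposition~\ref{prop:synth} with $V=C(T)$, $T$ large, shows that $D_\re F$ vanishes on these hypersurfaces inside $\Omega(T)$. By Lemma~\ref{lem:adm}(b) it does so throughout $\Omega_U$. This proves the first claim, and shows that $F$ has poles only along $q\bx^{m_\a\a}=1$ with $\a$ positive and polar.

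Such a root is conjugate to a simple root $\a_i$ in its support, as one sees by lowering its height with simple reflections. Then $\a_i$ is polar. Since $m_\a\a\in Q'$, the coefficient of $\a_i$ in $m_\a\a$ is at least $m_i$. Hence $m_\a\a(\bs)\ge m_is_i>1$ on $U^+$.
\end{proof}

\subsection{The decomposition theorem}

\begin{theorem}\label{thm:main}
Let $U$ be admissible and $Z\in\Hc_\om(U)$. There is a unique decomposition
\begin{equation}\label{eq:main}
Z(\bx)=\sum_{\xi\in P^+\cap(\om+Q)}c_{\om-\xi}\,\bx^{\om-\xi}Z_\xi(\bx)
\end{equation}
converging normally on $\Omega_{U^\flat}$, and $c_\lam=c_\lam(\Delta Z)$. If $Z$ has a Taylor expansion, only weights $\xi\le\om$ occur.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:poles}, the Laurent series of $F=\Delta Z$ converges absolutely over the convex set $U^+$. Apply Proposition~\ref{prop:synth} with $V=U^+$. Uniqueness follows from Lemma~\ref{lem:PW}(a). The last claim holds because $\Delta$ is a power series.
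\end{proof}

For power series, the norm $\|\cdot\|_\bs$ bounds the supremum on the whole polydisk $|x_i|\le q^{-s_i}$. So the theorem contains \cite[Theorem 4.12]{PW}, on whose polydisk $D_\re\Delta$ has no zeros.

\subsection{Optimality in indefinite type}

Let $\Kc$ be the open cone of all $\beta=\sum k_i\a_i\in Q\otimes\R$ with $k_i>0$ and $\la\beta,\a_i^\vee\ra<0$ for all $i$. It is nonempty if $\Phi$ is of indefinite type \cite[Theorem 4.3]{Kac}. Its elements are antidominant, so
\begin{equation}\label{eq:K}
\beta(\bs)\ge\beta(\bs^+)\ge0\qquad(\beta\in\Kc,\ \bs\in X).
\end{equation}

\begin{lemma}\label{lem:convex}
Let $\Phi$ be of indefinite type, and let $U$ be admissible with $U\ne U^\flat$. There are $\beta\in\Kc\cap Q$, a point $\bs^*\in\overline U$ and a polar simple root $\a_i$ such that $m_is_i^*<1$ and $\beta>\beta(\bs^*)$ on $U$.
\end{lemma}
\begin{proof}
The sets $U$ and $U^\flat$ are open, convex and $W$-invariant, so some $\bs\in U\cap C$ lies outside the closure of $U^\flat$. Hence there is $\beta\in Q\otimes\R$ with
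\begin{equation}\label{eq:sep}
\beta(\bs)<\inf_{U^\flat}\beta .
\end{equation}
By \eqref{eq:K}, this inequality persists when a small element of $\Kc$ is added to $\beta$. We may thus take $\beta$ rational, and then $\beta\in Q$. Every $w\beta$ is bounded below on $U^\flat$, hence on some $C(T)$, so $W\beta\subset Q^+$. An element $\beta'\in W\beta$ of least height is antidominant. It satisfies $\beta'(\bs)\le\beta(\bs)$, and therefore \eqref{eq:sep}. Adding to $\beta'$ a small rational element of $\Kc$ and rescaling, we obtain $\beta\in\Kc\cap Q$ satisfying \eqref{eq:sep}.

As $\beta$ has positive coordinates, it attains its minimum on $\overline U\cap C$ at some point $\bs^*$. By \eqref{eq:K} we have $\beta\ge\beta(\bs^*)$ on $U$, and the inequality is strict because $U$ is open. If $s_i^*\ge\kappa_i$ for all $i$, then $\bs^*+\epsilon\one\in U^+$ for all $\epsilon>0$ by Lemma~\ref{lem:adm}(a). This contradicts \eqref{eq:sep}, since $\beta(\bs^*)\le\beta(\bs)$. So $0\le s_i^*<\kappa_i$ for some $i$.
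\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\Phi$ be of indefinite type and let $U$ be admissible. The decomposition \eqref{eq:main} converges normally on $\Omega_U$ for every $Z\in\Hc_\om(U)$ if and only if $U=U^\flat$.

If $U\ne U^\flat$, there is an invariant $Z$ with a Taylor expansion and with $D_\re Z$ holomorphic on $\Omega_U$, such that the terms of \eqref{eq:main}, multiplied by $D_\re\Delta$, are unbounded on a compact subset of $\Omega_U$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to prove the last statement. Take $\beta$, $\bs^*$ and $i$ from Lemma~\ref{lem:convex}, scaled so that $\beta\in4nQ$. Put $h=\beta(\bs^*)$ and $m=m_i$. Since $\a_i$ is polar, there is $\lam_0\in Q$ with $\delta_i(\lam_0)\equiv j\pmod m$ and $0<j<m$. Adding a multiple of $\beta$, we may assume $\lam_0\in Q^+\cap\Lambda_\om$. For $k\ge1$ set
\[
\lam_k=\lam_0+k\beta\in\Lambda_\om,\qquad\nu_k=\lam_k+(j+km)\a_i .
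\]
We have $\delta_i(\lam_k)\equiv j\pmod m$ and $\delta_i(\lam_k)\ge1+4nk\ge1+2(j+km)$. Hence $\delta_i(\nu_k)\ge1$. Adding $\a_i$ does not decrease the other $\delta_{i'}$, so $\nu_k\in\Lambda_\om$.

For signs $\eta_k=\pm1$ consider
\[
G=\sum_{k\ge1}\eta_k\,q^{kh}S_{\sg_i\bullet\lam_k}.
\]
For $\bs\in U$, Proposition~\ref{prop:bound} gives $q^{kh}\|D_\re S_{\sg_i\bullet\lam_k}\|_\bs\ll_\bs q^{-k(\beta(\bs^+)-h)}$, and $\beta(\bs^+)>h$. So $G\in\Ic_\om(U)$. Put $Z=G/\Delta_\re$. Then $\Delta Z=\Delta_\im G\in\Ic_\om(U)$. The function $D_\re Z$ is holomorphic on $\Omega_U$ by Corollary~\ref{cor:poles}, and $Z$ has a Taylor expansion by Lemma~\ref{lem:test}.

If $k'>k$, then $\nu_k\notin\lam_{k'}+Q^+$, because $r\ge2$ and $\beta$ has positive coordinates. Lemma~\ref{lem:test} therefore gives
\[
c_{\nu_k}(\Delta Z)=\eta_k(q-1)q^{kh+k}+(\text{a number depending only on }\eta_1,\dots,\eta_{k-1}).
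\]
Choosing the signs successively, we obtain $|c_{\nu_k}(\Delta Z)|\ge(q-1)q^{kh+k}$ for all $k$. At the point $\bs=\bs^*+\epsilon\one\in U$ we then have
\[
|c_{\nu_k}(\Delta Z)|\,q^{-\nu_k(\bs)}\gg q^{k(1-ms_i^*-\epsilon(m+\hgt\beta))},
\]
which tends to infinity if $\epsilon$ is small. The coefficient of $\bx^{\nu_k}$ in $D_\re S_{\nu_k}$ is $1$. By Cauchy's inequality, the maximum of $|D_\re S_{\nu_k}|$ on the torus over $\bs$ is at least $q^{-\nu_k(\bs)}$. So the terms are unbounded on this torus.
\end{proof}

Since $(U^\flat)^\flat=U^\flat$, it follows that in indefinite type $U^\flat$ is the largest admissible subset of $U$ for which the decomposition theorem is true.

\begin{corollary}\label{cor:R}
Let $R\ge0$. For every $\Phi$ and every $Z\in\Hc_\om(X(R))$, the decomposition \eqref{eq:main} converges normally on $\Omega(\max\{R,R_\om\})$. If $\Phi$ is of indefinite type and $R<R_\om$, there is an invariant $Z$, with a Taylor expansion and with $D_\re Z$ holomorphic on $\Omega(R)$, whose decomposition does not converge normally on $\Omega(R)$.
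\end{corollary}
\begin{proof}
Let $U=X(R)$. The first claim holds because $C(\max\{R,R_\om\})\subset U^+$. For the second, let $\kappa_i>R$. By \eqref{eq:K}, every $\beta\in\Kc$ exceeds $R\hgt\beta$ on $U$. Choose $\beta\in\Kc$ with $\beta-\a_i\in\Kc$. Writing $\beta=(\beta-\a_i)+\a_i$, we see that $\beta>R\hgt\beta+\kappa_i-R$ on $U^+$, and hence on $U^\flat$ by \eqref{eq:K}. But the infimum of $\beta$ on $C(R)$ is $R\hgt\beta$. So $U\ne U^\flat$.
\end{proof}

\subsection{Example: the affine case}

Let $\Phi$ be irreducible affine, with minimal positive imaginary root $\delta$. Lemma~\ref{lem:adm}(a) gives $U+X\subset U$, so every admissible $U$ is a half-space, and $\Omega_U=\{|\bx^\delta|<\varrho\}$ for some $\varrho\le1$. The weights $\om-\lam$ all have the same level, so $\Lambda_\om$ is a disjoint union of finitely many cosets $\lam_k+\Z\delta$, $1\le k\le d$.

\begin{proposition}\label{prop:affine}
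Every $Z\in\Hc_\om(U)$ satisfies
\[
Z(\bx)=\sum_{k=1}^dC_k(\bx^\delta)\,\bx^{\lam_k}Z_{\om-\lam_k}(\bx)
\]
on all of $\Omega_U$, with functions $C_k(z)$ meromorphic on $0<|z|<\varrho$.
\end{proposition}
\begin{proof}
Since $S_{\lam+\delta}=\bx^\delta S_\lam$, Theorem~\ref{thm:main} gives the identity on $\Omega_{U^\flat}$ with holomorphic $C_k$. Let $Y$ be the torus $\by^\delta=1$, whose character group is $Q/\Z\delta$, and fix $\bx_0\in\Omega_{C(1)}$. By Lemma~\ref{lem:PW}(a), the mean of $(\by\bx_0)^{-\lam_k}S_{\lam_{k'}}(\by\bx_0)$ over the maximal compact subgroup of $Y$ is $1$ if $k=k'$ and $0$ otherwise. So there are $\by_1,\dots,\by_d\in Y$ such that $\det(S_{\lam_k}(\by_j\bx))$ is not identically zero. Applying Cramer's rule to
\[
(\Delta Z)(\by_j\bx)=\sum_kC_k(\bx^\delta)S_{\lam_k}(\by_j\bx)\qquad(1\le j\le d)
\]
continues $C_k(\bx^\delta)$ to a $Y$-invariant meromorphic function on $\Omega_U$.
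\end{proof}

\begin{remark}
Let $\Phi=\widetilde A_1$, $n=2$ and $\qq(\a_i)=1$. For $\om=0$, \cite[Theorem 6.1]{PW} exhibits an element of $\Hc_0(X^\circ)$ with coefficient $\prod_{k\ge0}(1-qz^{2k+1})^{-1}$, so poles do occur. For $\om=\om_1$ we have $d=1$, and by \cite[Theorem 6.3]{PW} the function $D_\re Z_\om^*$ vanishes identically on no fibre of $\bx^\delta$. Then no poles occur, although $R_\om=\frac12$. Thus Theorem~\ref{thm:sharp} does not extend to affine type.
\end{remark}

\section{A decomposition on the whole domain}

We return to arbitrary $\Phi$. Throughout this section, $Z\in\Hc_\om(U_0)$ for some admissible $U_0$, and $U$ is another admissible set. A continuation of $Z$ to $\Omega_U$ is a function agreeing with $Z$ on $\Omega_{U\cap U_0}$.

\subsection{Shifting the twisting parameter}

The divergence in Theorem~\ref{thm:sharp} is caused by the poles of $Z$. Multiplying by $D_\re$ removes them but destroys the invariance. A second factor restores it. Put
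\[
\Theta(\bx)=D_\re(\bx;q)D_\re(\bx;q^{-1}),\qquad\om'=\om+2\sum_im_i\om_i .
\]
Since $\sg_i$ permutes $\Phi_\re^+\setminus\{\a_i\}$, and $(1-q/y)(1-q^{-1}/y)=y^{-2}(1-qy)(1-q^{-1}y)$, we have $\Theta(\sg_i\bx)=x_i^{-2m_i}\Theta(\bx)$. Also $f|_{\om'}\sg_i=x_i^{2m_i}f|_\om\sg_i$ by \eqref{eq:action}. Hence \eqref{eq:pull} gives
\begin{equation}\label{eq:Theta}
(\Theta f)|_{\om'}\sg_i=\Theta\cdot f|_\om\sg_i .
\end{equation}
Define $b_\lam(Z)=c_\lam(\Theta\Delta Z)$.

\begin{theorem}\label{thm:shift}
Let $V$ be a base of $U$. The function $Z$ continues to an element of $\Hc_\om(U)$ if and only if
\begin{equation}\label{eq:crit}
\sum_{\lam\in\Lambda_{\om'}}|b_\lam(Z)|\,q^{-\lam(\bs)}<\infty\qquad(\bs\in V).
\end{equation}
In that case there is a unique decomposition
\[
\Theta(\bx)Z(\bx)=\sum_{\xi\in P^+\cap(\om'+Q)}b_{\om'-\xi}\,\bx^{\om'-\xi}Z_\xi(\bx)
\]
converging normally on all of $\Omega_U$, and $b_\lam=b_\lam(Z)$.
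\end{theorem}
\begin{proof}
Put $F=\Delta Z$. By \eqref{eq:Theta} we have $\Theta F\in\Ic_{\om'}(U_0)$. If $F$ continues to an element of $\Ic_\om(U)$, then $\Theta F$ is holomorphic on $\Omega_U$. Its Laurent series then converges absolutely over $U$, which gives \eqref{eq:crit}.

Conversely, assume \eqref{eq:crit}. Proposition~\ref{prop:synth}, for the weight $\om'$, gives the decomposition, and shows that $\Theta D_\re F$ continues holomorphically to $\Omega_U$. Thus $D_\re F$ continues meromorphically, and its polar set is a union of components of the zero set of $\Theta$. By Lemma~\ref{lem:adm}(b) each such component meets $\Omega_{U\cap U_0}$, where $D_\re F$ is holomorphic. So there are no poles. The invariance of $F$ persists by the identity theorem, and uniqueness follows from Lemma~\ref{lem:PW}(a).
\end{proof}

Taking $V=C(R)$ gives a Cauchy-Hadamard formula, valid down to $R=0$.

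\begin{corollary}
Suppose that $Z$ has a Taylor expansion, and let $R\ge0$. Then $D_\re\Delta Z$ continues holomorphically to $\Omega(R)$ if and only if $b_\lam(Z)\ll_\epsilon q^{(R+\epsilon)\hgt\lam}$ on $\Lambda_{\om'}\cap Q^+$ for every $\epsilon>0$.
\end{corollary}

\subsection{Meromorphic continuation}

The continuation of a WMDS may have poles that do not come from real roots. We show that these can always be cleared by a symmetric function.

\begin{lemma}\label{lem:divisor}
Let $X(T)\subset U$, and let $\Dc$ be a $W$-invariant effective divisor on $\Omega_U$ that does not meet $\Omega(T)$. Then $\Dc$ is the divisor of a $W$-invariant holomorphic function.
\end{lemma}
\begin{proof}
The domain $\Omega_U$ is Stein, and the inclusion $\Omega(T)\subset\Omega_U$ is a homotopy equivalence. So the Chern class of $\Dc$ vanishes, and $\Dc$ is the divisor of a holomorphic function $\psi$, by the solution of the second Cousin problem \cite[\S7.4]{Ho}. After dividing by a monomial, we have $\psi=e^f$ on $\Omega(T)$, with $f=\sum a_\lam\bx^\lam$ holomorphic there. The function $\psi(\sg_i\bx)/\psi(\bx)$ is a unit on $\Omega_U$. It has a logarithm on $\Omega(T)$, and hence on $\Omega_U$. Therefore
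\[
f_i=f\circ\sg_i-f=\sum_\mu(a_{\sg_i\mu}-a_\mu)\bx^\mu
\]
is holomorphic on $\Omega_U$.

An orbit $W\lam\subset Q$ contains at most one antidominant element $\lam^-$. Put $L_\lam=a_{\lam^-}$ if there is one, and $L_\lam=0$ otherwise. Since $L_\lam$ is constant on orbits, the formal series $\phi=\sum(a_\lam-L_\lam)\bx^\lam$ satisfies $\phi\circ\sg_i-\phi=f_i$.

Starting from $\lam$, apply simple reflections that lower the height, for as long as possible. If the process stops, it stops at $\lam^-$. Otherwise the heights tend to $-\infty$, so there is no $\lam^-$, and $a_\mu\to0$ along the chain because $a_\mu\ll q^{(T+1)\hgt\mu}$. In both cases, telescoping gives
\[
|a_\lam-L_\lam|\le\sum_i\sum_{\mu\in\lam-Q^+}|a_{\sg_i\mu}-a_\mu| .
\]
Hence $\|\phi\|_\bs\le\prod_k(1-q^{-s_k})^{-1}\sum_i\|f_i\|_\bs<\infty$ for $\bs\in U\cap C^\circ$. The set of $\bs\in U$ with $\|\phi\|_\bs<\infty$ is convex. It is $W$-stable because $\phi\circ\sg_i=\phi+f_i$, so it equals $U$. The function $\psi e^{-\phi}$ is $W$-invariant and has divisor $\Dc$.
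\end{proof}

\begin{theorem}\label{thm:mero}
The function $Z$ continues meromorphically to $\Omega_U$ if and only if there is a nonzero symmetric holomorphic function $\Psi$ on $\Omega_U$ such that $\Psi Z$ satisfies \eqref{eq:crit}. In that case
\[
Z(\bx)=\frac1{\Psi(\bx)\Theta(\bx)}\sum_{\xi\in P^+\cap(\om'+Q)}b_{\om'-\xi}(\Psi Z)\,\bx^{\om'-\xi}Z_\xi(\bx),
\]
and the series converges normally on $\Omega_U$.
\end{theorem}
\begin{proof}
For symmetric holomorphic $\Psi$ we have $\Psi Z\in\Hc_\om(U\cap U_0)$ by \eqref{eq:pull}. So the sufficiency and the formula follow from Theorem~\ref{thm:shift}.

Suppose that $Z$ continues meromorphically, and let $N=D_\re\Delta Z$. Let $\Dc$ be the maximum of the finitely many $E$-translates of the polar divisor of $N$. It does not meet $\Omega(T)$ for large $T$. By Lemma~\ref{lem:adm}(b), none of its components lies in a hypersurface $x_i=\text{const}$. By \eqref{eq:action}, we have $N(\bx)=\sum_{\ve\in E}p_\ve(x_i)N(\ve\,\sg_i\bx)$ with rational functions $p_\ve$. Thus the polar divisor of $N$ is at most $\sg_i^*\Dc$. The latter is $E$-invariant, so $\Dc\le\sg_i^*\Dc$, and equality holds because $\sg_i^2=1$.

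Let $\psi$ be the function given by Lemma~\ref{lem:divisor}, and put $\Psi(\bx)=\prod_{\ve\in E}\psi(\ve\bx)$. Then $\Psi$ is symmetric and $\Psi Z\in\Hc_\om(U)$, so Theorem~\ref{thm:shift} applies.
\end{proof}

\section{A decomposition for twisted multiple Dirichlet series}

We recall the construction of \cite[\S5.1]{PW}. Let $q\equiv1\pmod{2n}$ be a prime power, and let $(\frac\cdot\cdot)$ be the $n$-th order residue symbol on $\F_q[t]$. Let $\gamma_k(q)$ and $\gamma_k(\pi)$ be the Gauss sums of $\F_q$ and $\F_q[t]/\pi$ attached to the $k$-th power of the $n$-th order character, the latter formed with the additive character $a\mapsto\psi_0(\operatorname{Res}(a/\pi))$. Here $\psi_0$ is the standard additive character of $\F_q$, and $\pi$ runs over monic irreducibles.

Fix monic twisting polynomials $\bd=(d_1,\dots,d_r)$, and put
\[
\om_\pi=\sum_iv_\pi(d_i)\om_i,\qquad\bx_\pi=(x_i^{\deg\pi})_i,\qquad
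\chi_\pi=\Bigl(\Bigl(\frac{d_i/\pi^{v_\pi(d_i)}}\pi\Bigr)^{-\qq(\a_i)}\Bigr)_i\in E .
\]
The $\pi$-part is the average $Z_{\om_\pi}(\bx;|\pi|^{-1})=\sum H_\pi(\lam)\bx^\lam$, formed with $|\pi|^{-1}$ in place of $q$ and with $g_k=\gamma_k(\pi)/|\pi|$ for $k\ne0$. For a tuple $\bff$ of monic polynomials let $\lam_\pi=\sum_iv_\pi(f_i)\a_i$. Twisted multiplicativity then gives the WMDS
\begin{equation}\label{eq:WMDS}
\Zc(\bx;\bd)=\sum_\bff\ \prod_\pi H_\pi(\lam_\pi)(\chi_\pi\bx_\pi)^{\lam_\pi}\prod_{\{\pi,\pi'\}}\Bigl(\frac\pi{\pi'}\Bigr)^{\la\lam_\pi,\lam_{\pi'}\ra},
\end{equation}
where the last product is over unordered pairs of distinct primes. We also consider the normalization
\[
\wZc=(D_\im/\Delta_\im)\,\Zc .
\]
Let $\om=\sum\deg(d_i)\om_i$ and $g_k=\gamma_k(q)$. By \cite[Theorem 5.4 and Lemma 2.8]{PW}, both $\Zc$ and $\wZc$ lie in $\Hc_\om(X(\max\{1,\log_qr\}))$.

Put $R_1=\frac12$ if all $m_i\ge2$, and $R_1=1$ otherwise.

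\begin{lemma}\label{lem:abs}
For $\bs\in C(R_1)$, the norm $\|D\Zc\|_\bs$ is bounded independently of $\bd$.
\end{lemma}
\begin{proof}
Since $\la Q',Q\ra\subset n\Z$, the residue symbols in \eqref{eq:WMDS} depend only on the $\lam_\pi$ modulo $Q'$. Also $D=\prod_\pi\Delta(\bx_\pi)$ as power series, because $\prod_\pi(1-z^{\deg\pi})=1-qz$. So $D\Zc$ is the series \eqref{eq:WMDS} with $\pi$-parts $Z^*_{\om_\pi}$, and
\[
\|D\Zc\|_\bs\le\prod_\pi\sum_{w\in W}\bigl\|(1|_{\om_\pi}w)(\bx_\pi)\bigr\|_\bs .
\]
Lemma~\ref{lem:term} applies with $M\le3$, and each inverted factor has norm at most $2$. The term indexed by $w$ is therefore at most $6^{\ell(w)}|\pi|^{-(\rho-w^{-1}\rho)(\bs)}$. By \eqref{eq:facts}, each local sum is bounded independently of $\bd$.

Let $S=\min s_i$. For large $|\pi|$, the terms with $\ell(w)\ge2$ contribute at most $\sum_{k\ge2}(6r|\pi|^{-S})^k\ll|\pi|^{-2S}$. By \eqref{eq:mon}, the term $w=\sg_i$ is $O(|\pi|^{-2S})$ if $\pi\mid d_i$. If $\pi\nmid d_i$ and $m_i\ge2$, it is $O(|\pi|^{-2S}+|\pi|^{-S-1/2})$, since $j=1$ and $|g_{i,1}|=|\pi|^{-1/2}$. If $m_i=1$, it is at most $|\pi|^{-S}$. All these bounds are summable over $\pi$ when $S>R_1$.
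\end{proof}

\begin{theorem}\label{thm:global}
Let either $Z=\wZc$ and $R=R_1$, or $Z=\Zc$ and $R=\max\{R_1,\frac1n\log_qr\}$. Then $Z$ continues to an element of $\Hc_\om(X(R))$, and its decomposition \eqref{eq:main} converges normally on $\Omega(R)$. For every $\epsilon>0$ there is a constant $K_\epsilon$, independent of $\bd$, such that
\[
|c_\lam|\le K_\epsilon\,q^{(R+\epsilon)\hgt\lam}.
\]
\end{theorem}
\begin{proof}
We have $\Delta\wZc=(\Delta_\re/D_\re)\cdot D\Zc$ and $\Delta\Zc=(\Delta/D)\cdot D\Zc$. Let $\bs\in C(R)$. Then $m_\a\a(\bs)>1$ for all $\a\in\Phi^+$, so $\|\Delta_\re/D_\re\|_\bs<\infty$. If moreover $q^{ns_i}>r$ for all $i$, the bound $\mult\a\le r^{\hgt\a}$ \cite[\S1.3]{Kac} gives $\|\Delta_\im/D_\im\|_\bs<\infty$. In both cases, Lemma~\ref{lem:abs} bounds $\|\Delta Z\|_\bs$ independently of $\bd$. Now apply Proposition~\ref{prop:synth} with $V=C(R)$, and take $\bs=(R+\epsilon)\one$ for the estimate.
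\end{proof}

\section{Multiple Dirichlet series with Euler products}

In this section we assume that
\begin{equation}\label{eq:euler}
n\mid\la\a_i,\a_j\ra\quad\text{for all }i,j .
\end{equation}
Equivalently, $m_i\mid\la\a_j,\a_i^\vee\ra$ for all $i,j$, and in particular $m_i\in\{1,2\}$. Examples with $n=2$ and all $m_i=2$ are the hyperbolic Cartan matrices $\bigl(\begin{smallmatrix}2&-2k\\-2k&2\end{smallmatrix}\bigr)$, $k\ge2$. By \eqref{eq:WMDS},
\[
\Zc(\bx;\bd)=\prod_\pi Z_{\om_\pi}(\chi_\pi\bx_\pi;|\pi|^{-1}).
\]
If $n$ is even, only the quadratic Gauss sum $\gamma=\gamma_{n/2}(q)=\pm\sqrt q$ occurs, and $\gamma_{n/2}(\pi)=\gamma^{\deg\pi}$. Indeed, the quadratic form $a\mapsto\operatorname{Res}(a^2/\pi)$ has determinant $\pm1$, a square in $\F_q$. If $n$ is odd, no Gauss sums occur, and we put $\gamma=\sqrt q$. The local parameters $(q,g_{n/2})$ are thus $(v^2,v)$ with $v=v_\pi:=\gamma^{-\deg\pi}$.

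\subsection{The untwisted average}

Let $\Phi_2^+$ be the set of positive real roots with $m_\a=2$, and let $P(\bx,v)=\prod_{\a\in\Phi_2^+}(1-v\bx^\a)$.

\begin{lemma}\label{lem:G}
The function $G(\bx,v)=P(\bx,v)Z_0^*(\bx;v^2)/\Delta_\re(\bx)$ is holomorphic on $\Omega(0)\times\C$, and $G(w\bx,v)=G(\bx,v)$ for $w\in W$. Its expansion lies in $\Z[v][[\bx]]$ and has constant term $1$.
\end{lemma}
\begin{proof}
Put $\phi_\a=-\bx^\a$ if $m_\a=1$, and $\phi_\a=\bx^\a(v-\bx^\a)/(1-v\bx^\a)$ if $m_\a=2$. By \eqref{eq:euler} we have $\delta_i(\lam)\equiv1\pmod{m_i}$ for all $\lam$. So \eqref{eq:mon} gives $f|_0\sg_i=\phi_{\a_i}f(\sg_i\bx)$, and
\begin{equation}\label{eq:HL}
Z_0^*(\bx;v^2)=\sum_{w\in W}\prod_{\a\in\Phi(w)}\phi_\a .
\end{equation}
This proves the last claim. The term of $N=PZ_0^*$ indexed by $w$ is bounded by
\[
(1+|v|)^{\ell(w)}|\bx^{\rho-w^{-1}\rho}|\prod_{\a\in\Phi_\re^+}\bigl(1+(1+|v|)|\bx^\a|\bigr),
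\]
so $N$ is holomorphic by \eqref{eq:facts}. The invariance of $Z_0^*$ becomes $N(\bx)=-x_i^{m_i}N(\sg_i\bx)$, and $\Delta_\re$ satisfies the same equation. If $x_i^{m_i}=1$, then $\sg_i\bx=\bx$ by \eqref{eq:euler}, so $N(\bx)=0$. Applying $W$, we see that $N$ vanishes on every hypersurface $\bx^{m_\a\a}=1$ with $\a$ real. Hence $N/\Delta_\re$ is holomorphic.
\end{proof}

\subsection{Continuation to the Tits cone}

Write $\prod'$ for a product over the primes not dividing $d_1\cdots d_r$. For $\lam\in Q$, the Dirichlet $L$-function
\[
L_\lam(z)=\sideset{}{'}\prod_\pi(1-\chi_\pi^\lam z^{\deg\pi})^{-1}
\]
is a rational function with $L_\lam(0)=1$. It depends only on $\lam$ modulo $Q'$.

\begin{lemma}\label{lem:est}
Let $G$ be any function with the properties listed in Lemma~\ref{lem:G}. Then $\Ec[G]=\prod'_\pi G(\chi_\pi\bx_\pi,v_\pi)$ continues meromorphically to $\Omega(0)$.
\end{lemma}
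\begin{proof}
By invariance, $G$ is supported in the monoid $\Gamma=\{\lam\mid W\lam\subset Q^+\}$. Its nonzero elements are nonnegative on $X$, hence positive on $X^\circ$. Fix $\epsilon>0$ and an integer $N>1/\epsilon$. Removing terms in order of height, we can write
\[
G=G_1\prod_{a,\lam}(1-v^a\bx^\lam)^{e(a,\lam)} .
\]
Here the product is finite, with $a\ge0$, $\lam\in\Gamma\setminus\{0\}$ and $e(a,\lam)\in\Z$, and $G_1-1$ is supported on elements of $\Gamma$ of height at least $N$. The finite product contributes the rational function $\prod L_\lam(\gamma^{-a}\bx^\lam)^{-e(a,\lam)}$ to $\Ec[G]$.

The function $G_1$ is holomorphic near $\Omega(0)\times\{|v|\le1\}$. So $K_\bt=\sup_{|v|\le1}\|G_1(\cdot,v)\|_\bt$ is finite for $\bt\in X^\circ$. For $\bs=\bt+\epsilon\one$ we obtain
\[
\|G_1(\chi_\pi\bx_\pi,v_\pi)-1\|_\bs\le K_\bt\,|\pi|^{-N\epsilon},
\]
which is summable over $\pi$. Thus $\Ec[G]$ is meromorphic over $\epsilon\one+X^\circ$. These convex sets increase to $X^\circ$ as $\epsilon\to0$.
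\end{proof}

\begin{theorem}\label{thm:tits}
Assume \eqref{eq:euler}. For every twisting parameter $\bd$, the series $\Zc(\bx;\bd)$ continues meromorphically to $\Omega(0)$, that is, to the interior of the complexified Tits cone.
\end{theorem}
\begin{proof}
We have $Z_0=G/(\Delta_\im P)$. Near the origin, therefore,
\[
\Zc(\bx;\bd)=\frac{\Ec[G]}{\Ec[\Delta_\im]}\prod_{\a\in\Phi_2^+}L_\a(\gamma^{-1}\bx^\a)\prod_{\pi\mid d_1\cdots d_r}Z_{\om_\pi}(\chi_\pi\bx_\pi;|\pi|^{-1}).
\]
The quotient is meromorphic on $\Omega(0)$ by Lemmas~\ref{lem:Dim}, \ref{lem:G} and~\ref{lem:est}. So is the first product, by \eqref{eq:facts}, since there are only finitely many distinct functions $L_\a$. Each of the finitely many remaining factors is meromorphic by Lemma~\ref{lem:Dim} and Proposition~\ref{prop:bound}, whose proof applies unchanged to the action with parameter $|\pi|^{-1}$.
\end{proof}

\subsection{Optimality of the exponent}

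\begin{proposition}
Assume \eqref{eq:euler}, that all $m_i=2$, and that $W$ is infinite. Let $\bd=(1,\dots,1)$. For $R<\frac12$, neither the decomposition of $\wZc$ nor that of $\Zc$ converges normally on $\Omega(R)$. The coefficients in the decomposition of $\wZc$ satisfy
\[
\limsup_{\hgt\lam\to\infty}|c_\lam|^{1/\hgt\lam}=q^{1/2}.
\]
\end{proposition}
\begin{proof}
We may assume $R>\frac13$. Let $\bx^*=(\gamma^{-1},\dots,\gamma^{-1})\in\Omega_{C(R)}$. Since $W$ is infinite, each $\Phi(w)$ omits some simple root. By Lemma~\ref{lem:term}, each term of $D_\re S_\lam$ then contains a factor $1-qx_i^2$, so $(D_\re S_\lam)(\bx^*)=0$. Normal convergence on $\Omega(R)$ would force $D_\re\Delta\wZc$, respectively $D_\re\Delta\Zc$, to vanish at $\bx^*$. The nonconstant terms of $\Delta_\im$ have height at least $4$, so $D_\im/\Delta_\im=\prod_{\pi\ne t}\Delta_\im(\bx_\pi)$ is holomorphic on $\Omega_{C(R)}$. In both cases, $D_\re\Delta\wZc=\Delta_\re D\Zc$ would vanish at $\bx^*$.

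On the other hand, $\Delta_\re(\bx^*)\ne0$, and
\[
D\Zc=\prod_\pi Z_0^*(\bx_\pi;v_\pi^2)=\prod_{\a\in\Phi_\re^+}(1+\gamma\bx^\a)\prod_\pi G(\bx_\pi,v_\pi).
\]
The product over $\a$ is nonzero at $\bx^*$. The series $G$ has no terms of height $1$, since $\a_i\notin\Gamma$. By \eqref{eq:HL} and the denominator formula, $G(\bx,0)=\prod_{\a\in\Phi_\im^+}(1-\bx^{2\a})^{\mult\a}$, so the terms of $G$ of height $2$ are divisible by $v$. Hence
\[
G(\bx_\pi,v_\pi)=1+O(|\pi|^{-1/2-2R}+|\pi|^{-3R})
\]
on $\Omega_{C(R)}$, and the product over $\pi$ converges absolutely there. At $\bx^*$ we have $\bx_\pi=(v_\pi,\dots,v_\pi)$, where every $\phi_{\a_i}$ vanishes. Since $\Phi(w)$ contains a simple root for $w\ne1$, the sum \eqref{eq:HL} equals $1$ at this point, and $G=P/\Delta_\re\ne0$. Thus $(D\Zc)(\bx^*)\ne0$, a contradiction.

The limit superior is at most $q^{1/2}$ by Theorem~\ref{thm:global}. If it were smaller, Proposition~\ref{prop:synth} would give normal convergence on some $\Omega(R)$ with $R<\frac12$.
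\end{proof}

\end{document}
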